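\documentclass[final]{svjour2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage[numbers]{natbib}
\journalname{Journal of Low Temperature Physics}

\newcommand{\lv}{\hat{\mathbf l}}
\newcommand{\pv}{\mathbf p}
\newcommand{\wv}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\xv}{\mathbf x}
\newcommand{\kv}{\mathbf k}
\newcommand{\qv}{\mathbf q}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On Long-Distance Order and Superfluid Density in the Larkin-Imry-Ma State of $^3$He-A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\maketitle

\begin{abstract}
Random anisotropy of aerogel disorders the orbital vector $\lv$ of $^3$He-A, and the disordered texture carries superflow. We determine the structure of this Larkin-Imry-Ma state beyond the Larkin-Imry-Ma length, using the functional renormalization group in $d=4-\epsilon$ dimensions. Contrary to earlier conclusions, the superflow is a relevant perturbation. It drives the system from the fixed point of the random anisotropy Heisenberg magnet to a new one, where the ratio of superfluid to orbital stiffness is $4/5$. This fixed point is stable against all the anisotropic gradient terms of $^3$He-A. Correlations of $\lv$ decay as $L^{-0.45\epsilon}$, and the equilibrium superfluid density vanishes as $L^{-0.09\epsilon}$. Any squeezing of the aerogel restores both orientational order and superfluid density, so that the critical deformation becomes a crossover scale. Near the isotropic limit $\rho_s\propto|Q|^{2/15}$, where $Q$ is the alignment measured by NMR.
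\end{abstract}

\section{Introduction}

NMR measurements on $^3$He-A in isotropic aerogel reveal a state in which the orbital vector $\lv$ has no preferred direction \cite{Dmitriev,Li}. Volovik \cite{Volovik} described it as a Larkin-Imry-Ma (LIM) state \cite{Larkin,ImryMa}. He estimated the length at which the orientation is lost, and the deformation of aerogel which restores it:
\begin{equation}
L_{\rm LIM}\sim \frac{K^2\xi_{\rm a}^3}{E_{\rm a}^2}~~,~~
u_c\sim\left(\frac{\xi_{\rm a}}{L_{\rm LIM}}\right)^{3/2}.
\label{Estimates}
\end{equation}
Here $K$ is the stiffness of $\lv$, $E_{\rm a}$ is the orientational energy of one strand, and $\xi_{\rm a}$ is the distance between strands. In this picture the order is short-ranged, and squeezing causes a first order transition to the uniform state at $|u|\sim u_c$. Power-law order in isotropic aerogel was considered improbable, and the fate of superfluidity was left open. The linear theory of Fomin \cite{Fomin} covers distances $L\ll L_{\rm LIM}$ and deformations $|u|\gg u_c$. Here we treat the opposite, nonlinear regime.

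\subsection{Orbital texture and superflow in $^3$He-A}

The orbital part of the order parameter is $\Psi=\hat{\mathbf m}+i\hat{\mathbf n}$, with $\lv=\hat{\mathbf m}\times\hat{\mathbf n}$. In units where $\hbar/2m=1$, the superfluid velocity and the Mermin-Ho relation \cite{MerminHo} read
\begin{equation}
v_i=\hat{\mathbf m}\cdot\partial_i\hat{\mathbf n}~~,~~
\partial_iv_j-\partial_jv_i=\lv\cdot(\partial_i\lv\times\partial_j\lv)~.
\label{MH}
\end{equation}
The gradient energy contains seven constants \cite{VW}:
\begin{multline}
F=\frac{\rho_\perp}{2}(\vv\times\lv)^2+\frac{\rho_\parallel}{2}(\vv\cdot\lv)^2
+C\,\vv\cdot{\rm curl}\,\lv-C_0(\vv\cdot\lv)(\lv\cdot{\rm curl}\,\lv)\\
+\frac{K_s}{2}({\rm div}\,\lv)^2+\frac{K_t}{2}(\lv\cdot{\rm curl}\,\lv)^2+\frac{K_b}{2}(\lv\times{\rm curl}\,\lv)^2~.
\label{Seven}
\end{multline}
We begin with the part of $F$ which is invariant under rotations of $\Psi$ alone, and add the random anisotropy $U$:
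\begin{equation}
E=\int d^dx\left[\frac K2(\partial_i\lv)^2+\frac\rho2v_i^2+U(\xv,\lv)\right]~~,~~r\equiv\frac{\rho}{K}~.
\label{Model}
\end{equation}
The rest of Eq.(\ref{Seven}) is restored in Secs. \ref{Anisotropic} and \ref{Arbitrary}.

At $r=0$ Eq.(\ref{Model}) describes the random anisotropy Heisenberg magnet. Feldman \cite{Feldman1} found that in $d=4-\epsilon$ this magnet has quasi-long-range order (QLRO), with correlations decaying as $L^{-0.62\epsilon}$. He also showed that confined nematics belong to the same class \cite{Feldman2}. Aoyama and Ikeda \cite{AoyamaIkeda,IkedaAoyama} extended the discussion of QLRO to $^3$He-A. From a one-loop renormalization group (RG) calculation they concluded that the continuous vortices described by Eq.(\ref{MH}) are irrelevant at long distances and that superfluidity survives \cite{IkedaAoyama}. Loss of superfluidity had been suggested earlier, on the basis of an area law for fluctuations of circulation \cite{Volovik1996}. That argument was withdrawn in Ref. \cite{Glasses} in favor of a perimeter law and a superfluid LIM state.

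We confirm QLRO, but find that the superflow is relevant and changes the universality class. For any bare ratio $r_0>0$ the model (\ref{Model}) flows to $r^*=4/5$, and at $L\gg L_{\rm LIM}$
\begin{equation}
\overline{\lv(L)\cdot\lv(0)}\propto L^{-2g^*},~~
\overline{\Psi(L)\cdot\Psi^*(0)}\propto L^{-g^*},~~
\rho_s(L)\propto L^{-2g^*/5},~~ g^*=0.225\,\epsilon~.
\label{Main}
\end{equation}
The bar denotes the disorder average, and $\rho_s(L)$ is the equilibrium superfluid density at wave number $1/L$. Thus the isotropic LIM state has an infinite correlation length but zero macroscopic superfluid density (Secs. \ref{Stiffness}--\ref{FixedPoint}). Sec. \ref{Bounds} gives analytic bounds on $g^*$ for the whole flow which starts from the model of random cylinders. Deformed aerogel is treated in Sec. \ref{Regular}, and experiment in Sec. \ref{Experiment}.

The results are derived to leading order in $\epsilon$, for weak disorder and without singular vortices, as in the earlier RG studies. The only numerical input is the published fixed point of Ref. \cite{Feldman1}, and it is needed only for the number $0.225$. Setting $\epsilon=1$ is an extrapolation, which is discussed in Sec. \ref{Discussion}.

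\section{Theory of Larkin-Imry-Ma state with superflow}

\subsection{Random cylinders and the expansion parameter}

The disorder has zero mean and is characterized by
\begin{equation}
\overline{U(\xv,\lv)U(\xv',\lv')}=R(\vartheta)\,\delta(\xv-\xv')~~,~~\cos\vartheta=\lv\cdot\lv'~~,~~\sigma\equiv-R''(0)~.
\end{equation}
Time reversal symmetry makes $R$ even in $\cos\vartheta$. The parameter $\sigma$ is the variance of each of the two components of the random force $\mathbf f=-\partial U/\partial\lv$. No random force acts on the phase of the condensate.

In the model of Ref. \cite{Volovik}, independent cylinders of density $\xi_{\rm a}^{-3}$ have energy $E_{\rm a}\cos^2\alpha$, where $\alpha$ is the angle between the cylinder axis and $\lv$. This gives $R=(4E_{\rm a}^2/45\xi_{\rm a}^3)P_2(\cos\vartheta)$. To first order the deviation of $\lv$ is $\mathbf f_\kv/Kk^2$, so that in $d=3$ at short distances
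\begin{equation}
\overline{\lv(L)\cdot\lv(0)}\approx1-\frac{L}{L_{\rm LIM}}~~,~~L_{\rm LIM}=\frac{4\pi K^2}{\sigma}=\frac{15\pi K^2\xi_{\rm a}^3}{E_{\rm a}^2}~.
\label{LLIM}
\end{equation}

To reach larger distances we eliminate the modes with $k>1/L$ shell by shell, and let $K$, $\rho$ and $R$ depend on $L$. Temperature and the higher cumulants of disorder are irrelevant near $d=4$ by power counting \cite{Fisher,Feldman1}. Terms with one gradient are excluded by the statistical mirror symmetry of aerogel. We write $\int_k=\int d^dk/(2\pi)^d$, denote by $S_d$ the area of the unit sphere divided by $(2\pi)^d$, and define
\begin{equation}
ds=\frac{1}{K^2}\int_{k\in\,\rm shell}\frac1{k^4}=\frac{S_dL^\epsilon}{K^2}\,d\ln L~~,~~
d\tau=\sigma\,ds\equiv g\,d\ln L~.
\label{Tau}
\end{equation}
Both $s$ and $\tau$ start from zero at $L=\xi_{\rm a}$. The quantity $\tau$ is the accumulated variance of one component of the eliminated fluctuations of $\lv$. It reaches unity at $L\sim L_{\rm LIM}$. The expansion parameter is not $\tau$ but its rate $g$, which will saturate at a value of order $\epsilon$.

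\subsection{Renormalization of the two stiffnesses}
\label{Stiffness}

We use the background field method \cite{Polyakov}. Let $\lv$ and $v_i$ now denote the slow fields, and put $\wv_i=\partial_i\lv$. The fast fields are a phase $\phi$ and a tangent vector $\pv$, by which $\lv$ is displaced along a great circle. For tangent vectors we write $J\pv=\lv\times\pv$ and $\pv\wedge\wv=J\pv\cdot\wv=-\pv\cdot J\wv$. The tangential part of $\partial_i\pv$ is denoted by $\nabla_i\pv$.

Let $\mathbf W_i$ be the gradient of the displaced vector, transported back to $\lv$ along the great circle. Under the displacement the component of $\wv_i$ normal to the circle acquires the factor $\cos|\pv|$. Hence, to second order in $\pv$,
\begin{equation}
\mathbf W_i=\wv_i+\nabla_i\pv-\tfrac12(\pv\wedge\wv_i)J\pv~.
\label{W}
\end{equation}
By Eq.(\ref{MH}), an infinitesimal displacement changes $v_i$ by $\delta\lv\wedge\partial_i\lv$ plus a gradient. Integration along the circle gives the total velocity
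\begin{equation}
V_i=v_i+t_i+\tfrac12\,\pv\wedge\nabla_i\pv~~,~~t_i=\partial_i\phi+\pv\wedge\wv_i~.
\label{V}
\end{equation}
The part of $(K\mathbf W_i^2+\rho V_i^2)/2$ which is quadratic in the fast fields is therefore
\begin{equation}
F_2=\frac K2\left[(\nabla_i\pv)^2-(\pv\wedge\wv_i)^2+r\,t_i^2+r\,v_i\,\pv\wedge\nabla_i\pv\right].
\label{F2}
\end{equation}

We absorb the last term by completing the square, with $D_i=\nabla_i+\frac r2v_iJ$. Minimization over $\phi$ leaves the transverse part of $t_i$,
\begin{equation}
t_i=T_{ij}(\pv\wedge\wv_j)~~,~~T_{ij}=\delta_{ij}-\hat k_i\hat k_j~.
\label{T}
\end{equation}
To second order in the slow gradients, $F_2=\frac K2\,\pv\cdot(-D^2+M)\pv$ with
\begin{equation}
M(\hat\kv)=-\frac{r^2}{4}v_i^2+(rT_{ij}-\delta_{ij})\,J\wv_i\otimes J\wv_j~.
\label{M}
\end{equation}

The response to the random force is $\pv=K^{-1}(-D^2+M)^{-1}\mathbf f$, and it changes the mean energy by $-(\sigma/2K)\,{\rm Tr}\,(-D^2+M)^{-1}$. The connection in $D$ enters this trace only through the square of its curvature, which contains four gradients. The two-gradient part of the energy density thus changes by $\frac K2\langle\tr M\rangle\,d\tau$, where the brackets mean the average over $\hat\kv$. In four dimensions $\langle T_{ij}\rangle=\frac34\delta_{ij}$, so that
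\[
\langle\tr M\rangle=-\frac{r^2}{2}v_i^2-\left(1-\frac{3r}4\right)\wv_i^2~.
\]
This gives the RG equations
\begin{equation}
\frac{d\ln K}{d\tau}=-1+\frac{3r}{4}~~,~~
\frac{d\ln\rho}{d\tau}=-\frac r2~~,~~
\frac{dr}{d\tau}=r\left(1-\frac{5r}{4}\right).
\label{Flow}
\end{equation}
The Heisenberg value $r=0$ is unstable, and every $r_0>0$ is attracted to $r^*=4/5$. The solution is
\begin{equation}
\rho=\rho_0Z^{-2/5}~~,~~K=K_0e^{-\tau}Z^{3/5}~~,~~Z=1+\tfrac54r_0\,(e^\tau-1)~,
\label{Solution}
\end{equation}
where the index 0 marks bare values. At large $\tau$ both stiffnesses decrease as $e^{-2\tau/5}$.

Eq.(\ref{Flow}) can be tested by dimensional reduction. Add a fictitious random force of variance $r\sigma$ acting on $\phi$, which makes the force covariance proportional to the stiffness matrix. By Eq.(\ref{F2}), the background corrects the propagator of $\phi$ by $(\hat k_i\wv_i)^2/Kk^4$. The energy density then acquires the extra term $-\frac K2\frac r4\wv_i^2d\tau$, and $3r/4$ in Eq.(\ref{Flow}) turns into $r/2$. This is the thermal flow of a noncollinear magnet in two dimensions, with its known $O(4)$-symmetric fixed point $r=1$ \cite{Azaria}. The value $4/5$ arises because aerogel does not couple to the phase.

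\subsection{Why superflow cannot be neglected}
\label{Response}

Since Eq.(\ref{Flow}) disagrees with the conclusion of Ref. \cite{IkedaAoyama}, we check it by computing the physical response directly. Let the normal component move with a small transverse velocity $\mathbf a$ of wave vector $\qv$, so that $\vv\to\vv-\mathbf a$ in Eq.(\ref{Model}). The phase can be eliminated exactly. What remains is $\frac\rho2(\vv^T-\mathbf a)^2$, where the transverse velocity $\vv^T$ is determined by $\lv$ through Eq.(\ref{MH}). Differentiating the free energy twice with respect to $\mathbf a$ gives
\begin{equation}
\rho_s(q)=\rho-\rho^2\chi(q)~,
\label{Kubo}
\end{equation}
where $\chi\geq0$ is the static susceptibility of $\vv^T$. Eq.(\ref{Kubo}) is exact in any dimension. It shows that no order of perturbation theory produces a correction linear in $\rho$. A small $\rho$ therefore stays constant, while $K$ decreases at the Heisenberg fixed point \cite{Feldman1}. Their ratio must grow.

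To first order in $\sigma$ the only vertex needed is $-\frac\rho2a_i\,\pv\wedge\partial_i\pv$. Expanding the mean energy to second order in this vertex, we obtain
\begin{equation}
\rho_s(q)=\rho-\frac{2\sigma\rho^2}{K^3}\int_k\frac{k_a^2}{k^4(\kv+\qv)^2}
=\rho\left[1-\frac{r\sigma}{2K^2}\int_k\frac{1}{k^2(\kv+\qv)^2}\right].
\label{Bubble}
\end{equation}
Here $k_a$ is the component of $\kv$ along $\mathbf a$, and the second form follows by integration by parts in $k_a$. Near $d=4$ the bracket is $1-r\tau/2$ with $\tau$ taken at $L=1/q$, in agreement with Eq.(\ref{Flow}).

The integral converges at small $k$. Once the modes with $k>q$ have been eliminated, it gives only a relative correction of order $g$. Hence the running $\rho(L)$ is the physical superfluid density at $q=1/L$.

In $d=3$ the last integral in Eq.(\ref{Bubble}) equals $1/8q$, and Eq.(\ref{LLIM}) gives
\begin{equation}
\rho_s(q)=\rho_0\left(1-\frac{\pi r_0}{4qL_{\rm LIM}}+\dots\right)~~,~~qL_{\rm LIM}\gg1~.
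\label{ThreeD}
\end{equation}
This onset of the depletion does not rely on the $\epsilon$-expansion.

\subsection{Fixed point}
\label{FixedPoint}

The flow of $R$ is computed on uniform backgrounds. There $\wv_i=v_i=0$, and the phase decouples from $\pv$ in Eq.(\ref{F2}). The one-loop correction to $R$ is thus the same as in the Heisenberg magnet \cite{Fisher,Feldman1,LDW}. Before any rescaling it reads
\begin{equation}
\frac{\partial R}{\partial s}=B+\sigma\left(R''+\cot\vartheta\,R'\right)~~,~~
B=\frac12R''^2+\frac12\frac{R'^2}{\sin^2\vartheta}~.
\label{FRG}
\end{equation}
For the dimensionless correlator $\tilde R=S_dL^\epsilon R/K^2$ one has $-\tilde R''(0)=g$, and Eqs.(\ref{Flow}) and (\ref{FRG}) give
\begin{equation}
\frac{\partial\tilde R}{\partial\ln L}=\left[\epsilon+\left(2-\frac{3r}2\right)g\right]\tilde R+\tilde B+g\left(\tilde R''+\cot\vartheta\,\tilde R'\right),
\label{FRGscaled}
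\end{equation}
where $\tilde B$ is $B$ evaluated on $\tilde R$. At $r=0$ this equation has the non-analytic fixed point $\tilde R_{\rm H}$ found by Feldman, with $g_{\rm H}=0.309\,\epsilon$ \cite{Feldman1,Feldman2}.

The last two terms of Eq.(\ref{FRGscaled}) are quadratic in $\tilde R$. Therefore $(g^*/g_{\rm H})\tilde R_{\rm H}$ is a fixed point at $r=4/5$ provided that $(\epsilon+\frac45g^*)/g^*=(\epsilon+2g_{\rm H})/g_{\rm H}$, that is
\begin{equation}
\frac{\epsilon}{g^*}=\frac{\epsilon}{g_{\rm H}}+\frac65~~,~~g^*=0.225\,\epsilon~.
\label{Gstar}
\end{equation}
Eq.(\ref{FRG}) does not contain the stiffnesses. Hence the shape of $R$ approaches the fixed point for the same initial correlators as in the magnet.

Averaging a function of $\lv$ over one shell applies to it the operator $1+\frac12d\tau\,\nabla_S^2$, where $\nabla_S^2$ is the Laplacian on the unit sphere. A spherical harmonic of degree $j$ thus acquires the factor $e^{-j(j+1)\tau/2}$. The rotation which displaces $\lv$ by $\pv$ changes $\Psi$ by $-(\pv\cdot\Psi)\lv-\frac12(\pv\cdot\Psi)\pv$, so that $\Psi$ acquires the factor $e^{-\tau/2}$. When the cutoff reaches the distance between two points, the slow fields at these points coincide to leading order in $g$. Hence
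\begin{equation}
\overline{\lv(L)\cdot\lv(0)}=e^{-2\tau(L)}~~,~~\overline{\Psi(L)\cdot\Psi^*(0)}=2e^{-\tau(L)}~.
\label{Correlators}
\end{equation}
With $\tau\simeq g^*\ln(L/L_{\rm LIM})$, Eqs.(\ref{Solution}) and (\ref{Correlators}) give Eq.(\ref{Main}). The characteristic energy $K(L)L^{d-2}$ grows as $L^\theta$ with $\theta=d-2-\frac25g^*>0$, which justifies the neglect of temperature.

\subsection{Bounds on the flow starting from random cylinders}
\label{Bounds}

The power laws can be established without numerical input, and without assuming convergence to the fixed point. We use only that the solution of Eq.(\ref{FRG}) is a twice differentiable covariance. This allows for the usual cusp of $R''$ at $\vartheta=0$.

Write $R=\sum_jR_jP_j(\cos\vartheta)$ with even $j$ and $R_j\geq0$. Then $\sigma=\sum_j\sigma_j$, where $\sigma_j=j(j+1)R_j/2$, and
\begin{equation}
\frac{dR_j}{ds}=B_j-j(j+1)\,\sigma R_j~.
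\label{Modes}
\end{equation}
The function $B$ is half the sum of squares of the mixed derivatives of $R$ with respect to $\lv$ and $\lv'$. It is thus the covariance of $\mathbf f^2/2$ for a Gaussian potential on the sphere with correlator $R$, and its Legendre coefficients obey $B_j\geq0$. Their sum is $B(0)=\sigma^2$. Integration by parts over $\lv$ and $\lv'$ shows that $B_0$ is half the spherical mean of $(\nabla_S^2R)^2$, so that
\[
B_0=\sum_j\frac{2\sigma_j^2}{2j+1}\geq\frac25\sigma_2^2~.
\]
By Eq.(\ref{Solution}), for $r_0>0$ the stiffness $K$ lies between two constant multiples of $e^{-2\tau/5}$. By Eq.(\ref{Tau}),
\begin{equation}
\int_0^sK^2ds=\frac{S_d}{\epsilon}\left(L^\epsilon-\xi_{\rm a}^\epsilon\right).
\label{Clock}
\end{equation}

For the lower bound on $\tau$, Eq.(\ref{Modes}) with $j=2$ gives $\sigma\geq\sigma_2\geq\sigma_2(0)e^{-6\tau}$, and $\sigma_2(0)>0$ for random cylinders. Inserting $ds=d\tau/\sigma$ in Eq.(\ref{Clock}), we obtain $L^\epsilon\leq{\rm const}\cdot e^{26\tau/5}$.

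For the upper bound put $\Phi=\sum_{j\geq2}R_j$ and $y=\sigma_2/\sigma\in[0,1]$. Summing Eq.(\ref{Modes}) over $j\geq2$, and using $R_j\leq\sigma_j/10$ for $j\geq4$, we have
\[
-\frac{d\Phi}{ds}=\sigma^2+B_0\geq\sigma^2\left(1+\frac{2y^2}5\right)~~,~~
\Phi\leq\sigma\left(\frac y3+\frac{1-y}{10}\right).
\]
The identity
\[
1+\frac{2y^2}{5}-\frac{21}5\left(\frac y3+\frac{1-y}{10}\right)=\frac{(1-y)(29-20y)}{50}\geq0
\]
shows that $-d\Phi/ds\geq\frac{21}5\sigma\Phi$. For any $\lambda$ between $4/5$ and $21/5$ it follows that
\[
\frac{d}{ds}\left(\Phi e^{\lambda\tau}\right)\leq\left(1-\frac{5\lambda}{21}\right)e^{\lambda\tau}\frac{d\Phi}{ds}\leq-\left(1-\frac{5\lambda}{21}\right)\sigma^2e^{\lambda\tau}~.
\]
Since $\Phi\geq0$, the integral $\int\sigma^2e^{\lambda\tau}ds$ is bounded. The Cauchy-Schwarz inequality and Eq.(\ref{Clock}) now give
\[
\left(\int_0^\tau e^{(\lambda-4/5)\tau/2}d\tau\right)^2\leq\int_0^s\sigma^2e^{\lambda\tau}ds\int_0^se^{-4\tau/5}ds\leq{\rm const}\cdot L^\epsilon~.
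\]
In particular $\tau$ is finite at every finite $L$. Letting $\lambda\to21/5$ and combining the two bounds, we find
\begin{equation}
\frac{5\epsilon}{26}\leq\liminf_{L\to\infty}\frac{\tau}{\ln L}\leq\limsup_{L\to\infty}\frac{\tau}{\ln L}\leq\frac{5\epsilon}{17}~.
\label{Window}
\end{equation}
Thus the one-loop flow always gives QLRO and a vanishing superfluid density. The exponent of $\rho_s$ lies between $\epsilon/13$ and $2\epsilon/17$. The value $0.090\,\epsilon$ which follows from Eq.(\ref{Gstar}) is inside this interval.

\subsection{Anisotropic gradient terms are irrelevant}
\label{Anisotropic}

Each term of Eq.(\ref{Seven}) carries two spatial indices of gradients. Its trace in these indices is included in Eq.(\ref{Model}). The antisymmetric parts are $\vv\cdot{\rm curl}\,\lv$ and $\lv\cdot{\rm curl}\,\vv$. They differ by a total derivative, and by Eq.(\ref{MH}) the second one is itself a total derivative.

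The symmetric traceless part is a sum of terms, each containing a constant traceless tensor $e_{ij}$ and a spherical harmonic $Y(\lv)$ of degree 2. In this subsection suppressed spatial indices are contracted with $e_{ij}$; for example $v^2=e_{ij}v_iv_j$. The indices $a,b,c$ and the symbol $\nabla$ refer to the sphere of $\lv$. Time reversal allows four structures,
\begin{equation}
A_1=Yv^2,~~A_2=v\,J\wv\cdot\nabla Y,~~A_3=Y\wv^2,~~A_4=X(\wv,\wv)~,
\label{Operators}
\end{equation}
where $X_{ab}=\nabla_a\nabla_bY+3Y\delta_{ab}$ is traceless. Together with $K$, $\rho$ and the surface term $C$, they account for the seven constants.

To first order in their coefficients, these terms are renormalized by averaging over the fast fields of Sec. \ref{Stiffness}. The averages needed are, per unit $d\tau$,
\begin{gather}
\overline{p^ap^b}=\delta^{ab}~,~~\overline{p^aD_ip^b}=0~,~~\overline{t_i\,\pv}=-\tfrac34J\wv_i~,~~\overline{t^2}=\tfrac7{12}\wv^2~,
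\label{Av1}\\
\overline{D\pv\otimes D\pv}=\tfrac r6\,J\wv\otimes J\wv~~,~~\overline{t\,D\pv}=-\tfrac1{12}D(J\wv)~.
\label{Av2}
\end{gather}
They follow from the four-dimensional identity $e_{ij}\langle\hat k_i\hat k_j\hat k_m\hat k_n\rangle=e_{mn}/12$. The last average in Eq.(\ref{Av1}) uses $\langle TeT\rangle=(1-\frac12+\frac1{12})e$. The first one in Eq.(\ref{Av2}) is $-2e_{ij}\langle\hat k_i\hat k_jM\rangle$, which comes from expanding the covariance $\sigma K^{-2}(k^2+M)^{-2}$ of $\pv$. For the second one, the projector in Eq.(\ref{T}) must be expanded to first order in the wave vector of $J\wv$. The coefficient of $D_m(J\wv_n)$ is then $e_{ij}\langle k_j\,\partial T_{in}/\partial k_m\rangle=(-\frac14+\frac16)e_{mn}$.

We insert $\nabla_i\pv=D_i\pv-\frac r2v_iJ\pv$ into Eqs.(\ref{W}) and (\ref{V}), and denote by $\mathbf W^{(1)}$ the part of $\mathbf W$ linear in $\pv$. Per unit $d\tau$, the second order parts of $\mathbf W$ and $V$ average to $-\wv/2$ and $-rv/2$, while
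\begin{gather*}
\overline{W^{(1)a}p^c}=-\tfrac r2vJ_{ac}~~,~~
\overline{\mathbf W^{(1)}\otimes\mathbf W^{(1)}}=\tfrac{r^2}4v^2+\tfrac r6J\wv\otimes J\wv~,\\
\overline{t\,\mathbf W^{(1)}}=-\tfrac r3v\wv-\tfrac1{12}e_{ij}J\nabla_i\wv_j~.
\end{gather*}
Consider a function $\psi$, a tangent vector $\beta$ and a symmetric tensor $h$ on the sphere, and expand them to second order in $\pv$. After integrating the term with $\nabla_i\wv_j$ by parts, we obtain the increments per unit $d\tau$:
\begin{align}
\delta(\psi v^2)={}&\left(\tfrac12\nabla_S^2\psi-r\psi\right)v^2-\tfrac32v\,J\wv\cdot\nabla\psi+\tfrac7{12}\psi\wv^2~,\nonumber\\
\delta(v\,\beta\cdot\wv)={}&v\,\wv\cdot\left(\tfrac12\nabla_S^2-\tfrac12-\tfrac{5r}6\right)\beta-\tfrac r2v^2J_{ac}\nabla_c\beta_a\nonumber\\
&+\left[\tfrac1{12}w^c(J\wv)^a-\tfrac34(J\wv)^cw^a\right]\nabla_c\beta_a~,\label{Increments}\\
\delta\,h(\wv,\wv)={}&\left(\tfrac12\nabla_S^2h-h\right)(\wv,\wv)+\tfrac r6h(J\wv,J\wv)\nonumber\\
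&+\tfrac{r^2}4v^2\tr h-r\,v\,w^aJ_{bc}\nabla_ch_{ab}~.\nonumber
\end{align}

For the structures (\ref{Operators}) we put $\psi=Y$, $\beta=-J\nabla Y$, and $h_{ab}=Y\delta_{ab}$ or $X_{ab}$. On the unit sphere
\[
\nabla_S^2Y=-6Y~,~~\nabla_S^2\nabla Y=-5\nabla Y~,~~\nabla_S^2X=-2X~,~~\nabla_aX_{ab}=-2\nabla_bY~,
\]
and $XJ=-JX$. The result is $\delta A_\mu=\sum_\nu N_{\mu\nu}A_\nu$ with
\begin{equation}
N=\begin{pmatrix}
-3-r&-3/2&7/12&0\\
-3r&-3-5r/6&5/2&2/3\\
r^2/2&r&-4+r/6&0\\
0&2r&0&-2-r/6
\end{pmatrix}.
\label{Matrix}
\end{equation}
Measured in units of $K$, the four coefficients grow with $\tau$ at rates given by the eigenvalues of $N'=N+(1-3r/4)I$.

There are two checks. At $r=0$ the block of $A_3$ and $A_4$ has the rates $-3$ and $-1$, which coincide with those found for nematics \cite{Feldman2}. Next, the term $\wv^2+rv^2$ describes a mere rescaling of coordinates and must flow as the energy itself. Indeed, Eq.(\ref{Increments}) gives for it the increment $(-1+3r/4)\wv^2-r^2v^2/2$, as required by Eq.(\ref{Flow}).

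At $r=4/5$ we apply the Gershgorin theorem with the weights $z=(5,9,3,11)$. The four quantities $N'_{\mu\mu}+\sum_{\nu\neq\mu}|N'_{\mu\nu}|z_\nu/z_\mu$ are
\[
-\frac7{20}~,~~-\frac{77}{270}~,~~-\frac8{15}~,~~-\frac{14}{33}~.
\]
Every eigenvalue of $N'$ therefore has a negative real part. The fixed point is stable in the full space of gradient energies (\ref{Seven}), and within its basin of attraction the exponents (\ref{Main}) do not depend on the seven constants.

\subsection{Arbitrary stiffness constants}
\label{Arbitrary}

The anisotropy of real $^3$He-A is not small, but the depletion of superfluid density does not depend on its size. Take any stable energy (\ref{Seven}), with the form (\ref{Model}) along the additional $d-3$ directions, and a background with constant $\lv$ and $\vv$. The quadratic form in $(\pv,\phi)$ is $G^{-1}+v_i\Gamma_i+O(v^2)$, where $G(\kv)$ is positive and $\Gamma_i(\kv)$ is Hermitian.

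The $O(v^2)$ part comes from the dependence of the superfluid density tensor on $\lv$. It does not affect the trace $2\rho_\perp+\rho_\parallel$, which is independent of $\lv$. Let $P$ be the projector on $\pv$. Expanding the mean energy $-\frac\sigma2\int_k\tr P(G^{-1}+v_i\Gamma_i)^{-1}$, we find
\begin{equation}
d(2\rho_\perp+\rho_\parallel)=-\sigma\sum_{i=1}^3\int_{k\in\,\rm shell}\tr\left[(\Gamma_iGP)^\dagger\,G\,(\Gamma_iGP)\right]\leq0~.
\label{Monotone}
\end{equation}

The inequality is strict. For $\kv\parallel\vv\parallel\lv$ the phase decouples, and the term linear in $\vv$ is $\frac12(\rho_\parallel+2C_0)\,v_i\,\pv\wedge\partial_i\pv$. For $\kv\parallel\vv\perp\lv$ the phase also decouples, and this term is $\frac12(\rho_\perp-C_0)\,v_i\,\pv\wedge\partial_i\pv$. The two coefficients cannot vanish together, since $\rho_\parallel+2\rho_\perp>0$.

Consequently, at any one-loop fixed point with nonzero disorder and finite stiffness ratios, $d\ln(2\rho_\perp+\rho_\parallel)/d\ln L$ is a negative constant. No such fixed point, however anisotropic, describes a glass with finite superfluid density.

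\subsection{Order and superfluidity restored by regular anisotropy}
\label{Regular}

A uniaxial deformation $u$ adds the energy density $\kappa u(\hat l_z^2-1/3)$, with $\kappa\sim E_{\rm a}\xi_{\rm a}^{-3}$ and $u<0$ for squeezing \cite{Volovik}. We treat it in the way used for nematics in Ref. \cite{Feldman2}. This term is a harmonic of degree 2 and acquires the factor $e^{-3\tau}$. It stops the flow (\ref{Flow}) at the length $\xi_u$ defined by
\begin{equation}
\kappa|u|\,e^{-3\tau(\xi_u)}\,\xi_u^2=K(\xi_u)~.
\label{Xi}
\end{equation}
The length $\xi_u$ is finite for every $u\neq0$, and $\xi_u\propto|u|^{-1/(2-13g^*/5)}$ as $u\to0$. It is comparable to $L_{\rm LIM}$ at $|u|\sim K_0/\kappa L_{\rm LIM}^2$, which is the deformation $u_c$ of Eq.(\ref{Estimates}).

The disorder which remains at the scale $\xi_u$ has the small strength $g=O(\epsilon)$, however weak the deformation is. For squeezing the slow field is then aligned with $\pm\hat{\mathbf z}$. The disorder is even in $\lv$ and does not act as a random field on this sign. Hence $|\overline{l_z}|=e^{-\tau(\xi_u)}>0$ for all $u<0$: there is no threshold, and $u_c$ marks a crossover.

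For stretching the slow field lies in the plane, where it has the QLRO of the random anisotropy XY model \cite{Feldman1,Feldman2}. In both cases the vorticity (\ref{MH}) of the slow field vanishes, and the superfluid density freezes at the value $\rho(\xi_u)$.

The alignment $Q=(3\overline{l_z^2}-1)/2$ equals $Q_0e^{-3\tau(\xi_u)}$, where $Q_0=1$ for squeezing and $Q_0=-1/2$ for stretching. Eliminating $\tau$ from Eq.(\ref{Solution}), we find for the model (\ref{Model})
\begin{equation}
\frac{\rho_s}{\rho_0}=\left\{1+\frac{5r_0}{4}\left[\left(\frac{Q_0}{Q}\right)^{1/3}-1\right]\right\}^{-2/5}.
\label{RhoQ}
\end{equation}
At leading order this relation contains neither $\epsilon$ nor the disorder correlator, and it covers the whole crossover. For $|u|\ll u_c$,
\begin{equation}
|Q|\propto|u|^{3g^*/2}=|u|^{0.34\epsilon}~~,~~\rho_s\propto|Q|^{2/15}\propto|u|^{0.045\epsilon}~.
\label{Strain}
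\end{equation}
Without superflow the first exponent would be $0.46\,\epsilon$ \cite{Feldman2}.

\section{Experiment}
\label{Experiment}

The alignment $Q$ sets the NMR frequency shift \cite{Dmitriev}. Eq.(\ref{RhoQ}) thus connects two quantities which can be measured in one sample under a variable deformation. The bare ratio is fixed in the Ginzburg-Landau region. There the isotropic part of the gradient energy is proportional to $|\partial_i\Psi|^2=(\partial_i\lv)^2+2v_i^2$, so that $r_0=2$.

The small exponent $2/15$ means that the finite superfluid density seen in experiments does not contradict Eq.(\ref{Main}). In the undeformed sample analyzed in Ref. \cite{Volovik} the frequency shift corresponds to $|Q|\approx1/30$. With $r_0=2$, Eq.(\ref{RhoQ}) then gives $\rho_s/\rho_0\approx0.48$ for an easy axis and $0.54$ for an easy plane. Sound measurements in the A-like phase give about one half of the superfluid density of the B phase \cite{Nazaretski}. This agreement is only indicative: the samples were different, the anisotropic gradient terms have been dropped, and $\epsilon=1$ is not small.

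We have omitted the spin-orbit interaction. In zero magnetic field it locks the spin vector $\hat{\mathbf d}$ to $\lv$ at large distances. This adds the spin stiffness to $K$ and leaves the form of the energy unchanged, so that the flow resumes towards the same fixed point. In a magnetic field $\hat{\mathbf d}$ is confined to a plane. The spin-orbit interaction then acts as a weak easy-plane anisotropy and cuts off the depletion, as in Sec. \ref{Regular}.

\section{Discussion: LIM state in three dimensions}
\label{Discussion}

The mechanism found here does not need the area law of Ref. \cite{Volovik1996}. At the fixed point the fluctuations of $\lv$ have the spectrum $\propto g^*/k^d$. The transverse part of $\frac12\pv\wedge\partial_i\pv$ then has correlations of order $g^{*2}/L^2$. They are integrable along a contour, so the variance of circulation obeys the perimeter law, as stated in Ref. \cite{Glasses}. However, this variance characterizes the frozen texture, whereas $\rho_s$ in Eq.(\ref{Kubo}) is determined by its response. Each octave of scales screens the same small fraction of an applied flow, and the screening accumulates. The perimeter law therefore does not imply a nonzero superfluid density.

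Our $\rho_s$ is an equilibrium quantity. Since $\theta>0$, the energy scale of rearrangements grows with their size. Textures which are too large to relax during a measurement do not take part in the equilibrium screening. One should then expect a superfluid response which depends on frequency and on history.

Two questions remain open. First, we have shown local stability against the anisotropic terms, and the monotonicity (\ref{Monotone}) for any anisotropy, but have not determined the whole basin of attraction in the space of seven constants. Second, the $\epsilon$-expansion cannot decide whether the fixed point survives down to $d=3$. For the Heisenberg magnet an extrapolation of two-loop results suggests that QLRO may disappear above three dimensions \cite{LDW}. That estimate does not apply directly to $^3$He-A, which belongs to another universality class and has a smaller coupling, $g^*<g_{\rm H}$. If the fixed point does disappear, Eq.(\ref{ThreeD}) still describes the onset of the depletion, but its end point is not determined by the present calculation.

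In conclusion, the Mermin-Ho relation places the LIM state of $^3$He-A in a new universality class. Near four dimensions this state has power-law orientational order and no equilibrium superfluid density, and an arbitrarily weak squeezing turns it into an ordered superfluid.

\end{document}
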